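\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\RR}{\mathbb R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[The adaptive rate for a sparse linear functional]
{A short proof of the optimal adaptive rate for a linear functional
of a sparse vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collier, Comminges, Tsybakov and Verzelen proved that the sum of the
coordinates of an $s$-sparse vector in $\RR^d$, observed in Gaussian noise of
variance $\sigma^2$, can be estimated without knowing $s$ with squared risk of
order $\sigma^2s^2\log(1+d(\log d)/s^2)$. We give a short proof for the same
estimator, valid for all $d\ge3$, with weaker conditions on the tuning
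parameters and an explicit constant. It consists of a deterministic inequality
for the selection rule and one exponential moment bound. We also give short
proofs of the matching lower bound and of the extension to unknown $\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
y_j=\theta_j+\sigma\xi_j,\qquad j=1,\dots,d,
\end{equation}
with $\sigma>0$ and independent standard normal $\xi_1,\dots,\xi_d$, and that
the quantity to be estimated is
\[
L(\theta)=\sum_{j=1}^d\theta_j .
\]
Let $\Theta_s$ be the set of vectors $\theta\in\RR^d$ having at most $s$
non-zero coordinates, and write $\PP_\theta$ and $\E_\theta$ for probability and
expectation under \eqref{model}. An estimator $\hat T$ is judged by its maximal
risk $\sup_{\theta\in\Theta_s}\E_\theta(\hat T-L(\theta))^2$.

For known $s$, the study of this problem began with Cai and Low \cite{CL}.
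Collier, Comminges and Tsybakov \cite{CCT} showed that the minimax risk is of
order $\sigma^2s^2\log(1+d/s^2)$. The case of unknown $s$ was settled by
Collier, Comminges, Tsybakov and Verzelen \cite{CCTV}. Their main theorem states
that a thresholded sum, with threshold selected by Lepski's method
\cite{Lepski}, attains the rate
\[
\Phi^L(\sigma,s)=\sigma^2s^2\log\big(1+d(\log d)/s^2\big)
\]
for all $s$ at once. They also proved a matching lower bound and treated unknown
$\sigma$. More recently, Xie and Huang \cite{XH} studied weighted sums and
non-Gaussian noise. Their adaptive upper bound concerns a different estimator,
with implicitly defined thresholds. Its proof is in a supplement that we have
not examined, and our point of comparison is \cite{CCTV}.

The proof in \cite{CCTV} shows that the selected index exceeds $s$ with
probability $O(d^{-5})$, and combines this with second and fourth moment bounds
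for the thresholded sums. The probability is estimated by conditioning on the
absolute values of the noise, and then using the bounded differences inequality,
the Fuk--Nagaev inequality and bounds on truncated Gaussian moments. Six lemmas
are involved.

In this note we prove the theorem without these tools, and without estimating
the probability of selecting too large an index. Such an index can be selected
only if the noise exceeds a fixed envelope, and the error is then at most a
constant times the excess (Lemma~\ref{lem:select}). One Gaussian integral shows
that the excess has a bounded second moment (Lemma~\ref{lem:noise}).

The estimators and the error decomposition \eqref{decomp} are those of
\cite{CCTV}. Controlling a selection rule by the excess of the noise over an
envelope is a known principle, see Goldenshluger and Lepski \cite{GL}, and
Lemma~\ref{lem:select} is an elementary instance of it. Deviation levels that
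depend on the index, as in Lemma~\ref{lem:noise}, appear in \cite{Birge,LLP} and
in the factor $\log(es)$ of \cite{XH}. Our contribution is the direct bound of
Lemma~\ref{lem:noise} and the reduction of the theorem to it.
Sections~\ref{sec:main} and~\ref{sec:sigma} contain the statements, with the
theorems numbered as in the arXiv version of \cite{CCTV}. The proof of the main
theorem takes up Sections~\ref{sec:proof1} and~\ref{sec:lemmas}.

\section{Main results}\label{sec:main}

Let $d\ge3$. Put $\kappa=\sqrt{d(\log d)/2}$ and $m=\lfloor\kappa\rfloor$, so
that $1\le m\le\kappa\le d-1$. For real $k>0$ define
\[
a_k=\sqrt{\log\big(1+d(\log d)/k^2\big)},\qquad r_k=ka_k,\qquad
u_k=\min(k,\kappa).
\]
Thus $\Phi^L(\sigma,s)=\sigma^2r_s^2$. The function $k\mapsto r_k$ is increasing
because $x\mapsto x\log(1+1/x)$ is. Moreover, $a_k^2\ge\log3>1$ for
$k\le\kappa$, and $\kappa^2\ge d/2$. Hence
\begin{equation}\label{ru}
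r_k\ge u_k\ge\max\big(1,\sqrt{k/2}\,\big),\qquad k=1,\dots,d.
\end{equation}

We recall the estimator of \cite{CCTV}, which has two tuning parameters
$\alpha,\beta>0$. For $k=1,\dots,d$ let
\begin{equation}\label{Lk}
\hat L_k=\sum_{j=1}^d y_j\ind_{|y_j|>\sigma t_k},\qquad
t_k=\begin{cases}\sqrt\alpha\,a_k,&k\le m,\\ 0,&k>m.\end{cases}
\end{equation}
The adaptive estimator is $\hat L=\hat L_{\hat s}$, where
\begin{equation}\label{shat}
\hat s=\min\big\{k\in\{1,\dots,d\}:\ |\hat L_k-\hat L_l|\le\sigma\sqrt\beta\,r_l
\ \text{ for all }k<l\le d\big\}.
\end{equation}
In \cite{CCTV} the minimum is taken over $k\le m$, with default value $m+1$.
This gives the same index, since $\hat L_{m+1}=\dots=\hat L_d$ and so $m+1$
always belongs to the set in \eqref{shat}.

\begin{theorem}\label{th:upper}
Let $d\ge3$, $\alpha\ge8$ and $\sqrt\beta\ge2\sqrt\alpha+9$. For every
$\sigma>0$ and every $s\in\{1,\dots,d\}$,
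\[
\sup_{\theta\in\Theta_s}\E_\theta\big(\hat L-L(\theta)\big)^2
\le36\,\beta\,\Phi^L(\sigma,s).
\]
\end{theorem}

This contains Theorem~1 of \cite{CCTV}, which assumes $d$ large enough,
$\alpha>48$ and $\sqrt\beta\ge\frac43(\sqrt{12}+2\sqrt\alpha)$. Indeed, those
conditions give
$\sqrt\beta-2\sqrt\alpha>\frac43\sqrt{12}+\frac23\sqrt{48}=16/\sqrt3>9$.

In \cite{CCTV}, $\alpha$ and $\beta$ are regarded as numerical constants and are
absorbed in the constant of the risk bound. No bound can be uniform in them. To
see this, fix $d$, take $\theta=(\sigma\sqrt\alpha/2,0,\dots,0)$ and let
$\alpha\to\infty$. With probability tending to one, $\max_j|y_j|$ and
$|\sum_jy_j|$ are at most $\sigma\sqrt\alpha$. Then $\hat s=1$ and $\hat L=0$,
so the squared error is $\alpha\sigma^2/4$.

The next theorem is the lower bound of \cite{CCTV} with explicit constants. It
shows that beating $\Phi^L(\sigma,s)$ by a large enough factor at a single
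$s\ge d^{1/4}$ raises the risk on $\Theta_1$ from a logarithm to a power of $d$.

\begin{theorem}\label{th:lower}
Let $d\ge3$, $\sigma>0$, and let $s$ be an integer with $d^{1/4}\le s\le d$. If
an estimator $\hat T$ satisfies
$\sup_{\theta\in\Theta_s}\E_\theta(\hat T-L(\theta))^2\le\Phi^L(\sigma,s)/32$,
then
\[
\sup_{\theta\in\Theta_1}\E_\theta\big(\hat T-L(\theta)\big)^2
\ge\E_0\hat T^2\ge\sigma^2d^{1/4}/32 .
\]
\end{theorem}

\section{Adaptation when $\sigma$ is also unknown}\label{sec:sigma}

Let $n=\lfloor d/2\rfloor$, and let $y_{(1)}^2\le\dots\le y_{(d)}^2$ be the
squared observations in increasing order. The substitute for $\sigma$ proposed
in \cite{CCTV} is
\[
\hat\sigma=9\Big(\frac1n\sum_{j=1}^n y_{(j)}^2\Big)^{1/2}.
\]
Write $\hat L'_k$ and $\hat L'$ for the estimators obtained by putting
$\hat\sigma$ in place of $\sigma$ in \eqref{Lk} and \eqref{shat}. We need only
the following two facts about $\hat\sigma$.

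\begin{proposition}\label{prop:sigma}
If $d\ge3$, $s\le d/2$ and $\theta\in\Theta_s$, then
$\E_\theta\hat\sigma^2\le81\sigma^2$ and
$\PP_\theta(\hat\sigma<\sigma)\le2(3/4)^n$.
\end{proposition}

They lead to the following statement, which contains Theorem~3 of \cite{CCTV}.

\begin{theorem}\label{th:sigma}
There is an absolute constant $C$ such that, for $d,\alpha,\beta$ as in
Theorem~\ref{th:upper}, every $\sigma>0$ and every integer $1\le s\le d/2$,
\[
\sup_{\theta\in\Theta_s}\E_\theta\big(\hat L'-L(\theta)\big)^2
\le C\beta\,\Phi^L(\sigma,s).
\]
\end{theorem}

\section{Proofs of the upper bounds}

By scaling, we take $\sigma=1$ in all the proofs. In this section
$\theta\in\Theta_s$ is fixed, $S$ is its support and $L=L(\theta)$. We write
$x_+=\max(x,0)$ and $\|X\|_p=(\E|X|^p)^{1/p}$.

\subsection{Proof of Theorem~\ref{th:upper}}\label{sec:proof1}

Separating the coordinates in $S$ from the others gives
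\begin{equation}\label{decomp}
\hat L_k-L=\sum_{j\in S}\xi_j-\sum_{j\in S}y_j\ind_{|y_j|\le t_k}+N_k,
\qquad N_k=\sum_{j\notin S}\xi_j\ind_{|\xi_j|>t_k}.
\end{equation}
We use two lemmas, proved in the next subsection. The first is deterministic.

\begin{lemma}\label{lem:select}
Let $x_1,\dots,x_d\in\RR$, $0<w_1\le\dots\le w_d$, $b,z\ge0$ and $c\ge2b+1$. Let
$\hat k$ be the smallest $k$ such that $|x_k-x_l|\le cw_l$ for all $k<l\le d$.
If $|x_k-L|\le bw_k+z$ for all $k\ge s$, then
\[
|x_{\hat k}-L|\le c\big(\tfrac32w_s+z\big).
\]
\end{lemma}

\begin{lemma}\label{lem:noise}
If $\alpha\ge8$, then $\sum_{k=1}^{m+1}\E\big(|N_k|-4u_k\big)_+^2\le8$.
\end{lemma}

Define
\begin{equation}\label{Z}
Z=\Big|\sum_{j\in S}\xi_j\Big|+\max_{1\le k\le d}\big(|N_k|-4u_k\big)_+ .
\end{equation}
The pair $(N_k,u_k)$ is the same for all $k\ge m+1$. Hence
Lemma~\ref{lem:noise} and \eqref{ru} give
$\|Z\|_2\le\sqrt s+\sqrt8\le3\sqrt2\,r_s$.

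For $k\ge s$, the second sum in \eqref{decomp} is at most
$st_k\le\sqrt\alpha\,r_k$ in absolute value. Since $u_k\le r_k$,
\[
|\hat L_k-L|\le(\sqrt\alpha+4)\,r_k+Z\qquad\text{for all }k\ge s.
\]
Lemma~\ref{lem:select} with $x_k=\hat L_k$, $w_k=r_k$, $b=\sqrt\alpha+4$, $z=Z$
and $c=\sqrt\beta$ shows that $|\hat L-L|\le\sqrt\beta\,(\frac32r_s+Z)$ for
every value of the noise. Therefore
\[
\|\hat L-L\|_2\le\big(\tfrac32+3\sqrt2\big)\sqrt\beta\,r_s\le6\sqrt\beta\,r_s,
\]
which is the theorem. \qed

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
If $\hat k\le s$, then
$|x_{\hat k}-L|\le|x_{\hat k}-x_s|+|x_s-L|\le(c+b)w_s+z$, which suffices because
$b\le c/2$ and $c\ge1$. If $\hat k>s$, then the index $\hat k-1\ge s$ was
rejected, so for some $l\ge\hat k$,
\[
(2b+1)w_l\le cw_l<|x_{\hat k-1}-x_l|\le2bw_l+2z .
\]
Thus $w_{\hat k}\le w_l<2z$, and
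$|x_{\hat k}-L|\le bw_{\hat k}+z\le(2b+1)z\le cz$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
We first show that
\begin{equation}\label{mgf}
\E e^{\lambda N_k}\le\exp\big(\lambda^2u_k^2/\log d\big)
\qquad\text{for }|\lambda|\le1 .
\end{equation}
For $k=m+1$ this holds because $N_k$ is centered Gaussian with variance at most
$d=2u_k^2/\log d$. Let $k\le m$ and let $\xi$ be standard normal. By symmetry
and the bound $\ind_{|\xi|>t}\le e^{(\xi^2-t^2)/4}$,
\begin{align*}
\E\exp\big(\lambda\xi\ind_{|\xi|>t_k}\big)-1
&=\E\big[(\cosh(\lambda\xi)-1)\ind_{|\xi|>t_k}\big]\\
&\le e^{-t_k^2/4}\,\E\big[(\cosh(\lambda\xi)-1)e^{\xi^2/4}\big]
=\sqrt2\,\big(e^{\lambda^2}-1\big)e^{-t_k^2/4}.
\end{align*}
The last equality holds because the standard normal density times $e^{x^2/4}$ is
$\sqrt2$ times the $\mathcal N(0,2)$ density. Now
$\sqrt2(e^{\lambda^2}-1)\le\sqrt2(e-1)\lambda^2\le3\lambda^2$, and $\alpha\ge8$
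gives
\[
e^{t_k^2/4}\ge\big(1+d(\log d)/k^2\big)^2\ge3d(\log d)/k^2 .
\]
So $\E e^{\lambda N_k}$ is a product of at most $d$ factors, each at most
$1+\lambda^2k^2/(d\log d)$. This proves \eqref{mgf}.

Write $u=u_k$ and take $\lambda=u^{-1}\log(1+u)\le1$. Since $1+u\le d$,
inequality \eqref{mgf} at $\pm\lambda$ gives $\E e^{\lambda|N_k|}\le2(1+u)$.
Using $x_+^2\le e^x$, we get
\[
\E\big(|N_k|-4u\big)_+^2
\le\lambda^{-2}e^{-4\lambda u}\,\E e^{\lambda|N_k|}
\le\frac{2}{(1+u)\log^2(1+u)}=:g(u).
\]
The function $g$ is decreasing and $\kappa\ge1$, so the sum in the lemma is at
most
\[
g(\kappa)+\sum_{k=1}^m g(k)\le2g(1)+\int_1^\infty g(u)\,du
=\frac2{\log^22}+\frac2{\log2}<8.\qedhere
\]
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:sigma} and Theorem~\ref{th:sigma}}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
Fix a set $J_0$ of $n$ indices outside $S$. Then
$\hat\sigma^2\le(81/n)\sum_{j\in J_0}\xi_j^2$, which gives the first bound. For
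the second we take a union bound over subsets, as in \cite{CCTV}. If
$\hat\sigma<1$, then $\sum_{j\in J}y_j^2<n/81$ for some set $J$ of size $n$, and
there are at most $2^d\le2\cdot4^n$ sets of this size. Since
$\E e^{-40y_j^2}=\frac19e^{-40\theta_j^2/81}\le\frac19$, Markov's inequality
yields
\[
\PP_\theta(\hat\sigma<1)\le2\cdot4^n\,e^{40n/81}\,9^{-n}
\le2\big(4\sqrt e/9\big)^n\le2(3/4)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sigma}]
The thresholds are now random, so we replace $|N_k|$ by
\[
N_k^*=\sup_{t\ge t_k}\Big|\sum_{j\notin S}\xi_j\ind_{|\xi_j|>t}\Big| .
\]
L\'evy's inequality \cite[Proposition~2.3]{LT} states that the partial sums
$V_1,\dots,V_p$ of independent symmetric random variables satisfy
$\PP(\max_i|V_i|>x)\le2\PP(|V_p|>x)$ for all $x>0$. Condition on
$|\xi_1|,\dots,|\xi_d|$ and arrange the terms of $N_k$ by decreasing absolute
value. These terms are conditionally independent and symmetric, and every sum in
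the definition of $N_k^*$ is one of their partial sums. Hence
$\PP(N_k^*>x)\le2\PP(|N_k|>x)$, and by integration
\[
\E(N_k^*-4u_k)_+^2\le2\,\E(|N_k|-4u_k)_+^2 .
\]
Define $Z^*$ by \eqref{Z} with $N_k^*$ in place of $|N_k|$. As before,
Lemma~\ref{lem:noise} and \eqref{ru} give $\|Z^*\|_2\le\sqrt s+4\le6r_s$.

On the event $\{\hat\sigma\ge1\}$, the decomposition \eqref{decomp} with
threshold $\hat\sigma t_k$ gives
$|\hat L_k'-L|\le(\sqrt\alpha+4)\hat\sigma r_k+Z^*$ for all $k\ge s$.
Lemma~\ref{lem:select} with $w_k=\hat\sigma r_k$ and
Proposition~\ref{prop:sigma} then imply
\[
\big\|(\hat L'-L)\ind_{\hat\sigma\ge1}\big\|_2
\le\sqrt\beta\,\big(\tfrac32\|\hat\sigma\|_2\,r_s+\|Z^*\|_2\big)
\le20\sqrt\beta\,r_s .
\]
On the event $\{\hat\sigma<1\}$, every discarded observation is at most
$t_1\le\sqrt\alpha\,r_s$ in absolute value, so
$|\hat L'-L|\le|\sum_{j=1}^d\xi_j|+d\sqrt\alpha\,r_s$. By the Cauchy--Schwarz
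inequality and Proposition~\ref{prop:sigma},
\[
\big\|(\hat L'-L)\ind_{\hat\sigma<1}\big\|_2
\le\big(3^{1/4}\sqrt d+d\sqrt\alpha\,r_s\big)\,\PP_\theta(\hat\sigma<1)^{1/4}
\le2d\,(3/4)^{n/4}\sqrt\beta\,r_s .
\]
As $n=\lfloor d/2\rfloor$, the factor $d(3/4)^{n/4}$ is bounded by an absolute
constant. Adding the last two displays proves the theorem.
\end{proof}

\section{Proof of the lower bound}

We use the Cauchy--Schwarz argument behind the constrained risk inequality of
Brown and Low \cite{BL}, applied to a mixture of sparse vectors; such mixtures
are also used in \cite{CL,CCTV}. We take the standard prior with one spike in
each block (see \cite[Chapter~8]{J}), for which the second moment of the
likelihood ratio is explicit.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Fix disjoint sets $B_1,\dots,B_s\subseteq\{1,\dots,d\}$ of size
$q=\lfloor d/s\rfloor\ge d/(2s)$, and let $\rho=a_s/\sqrt8$. Draw one index
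uniformly from each $B_i$, independently, and let $\theta$ equal $\rho$ at these
indices and $0$ elsewhere. The resulting law of $y$ has density
\[
\Lambda=\prod_{i=1}^s\frac1q\sum_{j\in B_i}e^{\rho y_j-\rho^2/2}
\]
with respect to $\PP_0$. The inequality $(1+x)^{1/8}\le1+x/8$ gives
$e^{\rho^2}-1\le d(\log d)/(8s^2)$, so
\[
\E_0\Lambda^2=\Big(1+\frac{e^{\rho^2}-1}{q}\Big)^s
\le\exp\Big(\frac{d\log d}{8sq}\Big)\le d^{1/4}.
\]
Each possible $\theta$ lies in $\Theta_s$ and has $L(\theta)=s\rho$. By
assumption, the risk of $\hat T$ at $\theta$ is at most $r_s^2/32=(s\rho/2)^2$,
and therefore $\E_\theta\hat T\ge s\rho/2$. Averaging over $\theta$ and applying
the Cauchy--Schwarz inequality, we obtain
\[
r_s^2/32\le\big(\E_0[\Lambda\hat T]\big)^2\le d^{1/4}\,\E_0\hat T^2 .
\]
Finally, $k\mapsto r_k$ is increasing and $s\ge d^{1/4}$, so
$r_s^2\ge\sqrt d\,\log(1+\sqrt d\log d)\ge\sqrt d$ for $d\ge3$.
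\end{proof}

\end{document}
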